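\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\gl}{\tilde g}
\newcommand{\Ch}{\hat C}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Lb}{L_\beta}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Two-loop threshold corrections to gluino pair production\\ in gluon fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The most accurate cross sections for squark and gluino production combine
next-to-next-to-leading logarithmic resummation with the velocity-enhanced terms of
next-to-next-to-leading order (NNLO). They lack the two-loop matching coefficients. We derive these
coefficients for $gg\to\gl\gl$ with decoupled squarks in the singlet and symmetric-octet channels.
We show that the colour-symmetric two-loop amplitude for a heavy fermion pair in any representation
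is a quadratic polynomial in three Casimir invariants, plus one quartic invariant from closed fermion
loops. In these two channels the gluino amplitude is then, at all energies and angles, an explicit
linear combination of known top-quark colour coefficients. This completes their NNLO threshold
expansions, including the constant terms. In the remaining $S$-wave channel, the $\mathbf{27}$, we
obtain all fermion-loop terms and reduce the rest to one pure number, which we do not determine.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Mass limits from searches for supersymmetry (SUSY) at the LHC are set by comparing data with
calculated production rates. A standard benchmark is gluino pair production with decoupled squarks.
At leading order it proceeds through
\begin{equation}
gg\to\gl\gl\,,\qquad q\bar q\to\gl\gl\,.
\end{equation}
In this paper we consider gluon fusion. Near threshold the pair is produced in a $^1S_0$ state, in
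one of the colour channels
\begin{equation}
I=\mathbf 1,\ \mathbf 8_S,\ \mathbf{27}\,,\qquad\text{with Casimir invariants}\quad C_I=0,\ 3,\ 8\,.
\end{equation}
These carry $1/6$, $1/3$ and $1/2$ of the threshold Born rate. The Coulomb force is attractive in the
first two, which therefore also form bound states.

The reference predictions of Kr\"amer et al.~\cite{Kramer} match next-to-leading order (NLO)
results~\cite{NLO} to next-to-leading logarithmic (NLL) resummation~\cite{NLL}. They have been
superseded by NNLL calculations with Coulomb resummation, matched to an approximation of
NNLO~\cite{NNLLfast,BPSW}. That approximation contains the terms which grow as the gluino velocity
$\beta$ tends to zero. It omits the $\beta$-independent term, for which a two-loop amplitude is needed.
To our knowledge this term has not been obtained in any channel of squark or gluino pair production.

Here we obtain it for $I=\mathbf 1$ and $\mathbf 8_S$, without a new loop integration. The main results
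are the amplitudes in Eqs.~(\ref{eq:F1})--(\ref{eq:F27}) and the constants in Table~\ref{tab:res}.
For the $\mathbf{27}$ our result contains one unknown number, so we fall short of the NNLO constant of
the colour-summed cross section.

Section~\ref{sec:high} sets out the threshold factorisation and reviews earlier work.
The colour structure of the two-loop amplitude is derived in section~\ref{sec:colour} and applied to
gluinos in section~\ref{sec:gluino}. Section~\ref{sec:summary} summarises the results and lists what
remains to be done.

\section{Higher order calculations -- NNLO at threshold}
\label{sec:high}

With the squarks removed, the theory is QCD with $n_l$ massless quarks and a colour-octet Majorana
fermion of pole mass $m$. We set the renormalisation and factorisation scales to $m$ and write
$a_s=\alpha_s(m)/\pi$ for the $\overline{\rm MS}$ coupling with $n_l$ flavours. The threshold variables
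are $\rho=4m^2/\hat s$ and $\beta=\sqrt{1-\rho}$. A tilde denotes the Mellin transform
$\int_0^1d\rho\,\rho^{N-1}$.

In each channel the partonic cross section factorises~\cite{BFS,CF},
\begin{equation}
\label{eq:fact}
\tilde\sigma_I(N)=\tilde H_I(N)\,S_I(L)\,,\qquad H_I=\sigma^{(0)}_I(\beta)\,h_I(\beta)\,,\qquad
L=\ln\frac{Ne^{\gamma_E}}{2}\,.
\end{equation}
Through NNLO this holds up to terms that vanish at threshold relative to the Born cross section
$\sigma_I^{(0)}$. The function $H_I$ is the purely virtual cross section, Coulomb effects included. It is
computed from the finite remainder of the amplitude, with infrared poles subtracted
minimally~\cite{FNPY,BCF}.

The soft function $S_I$ is that of two incoming adjoint Wilson lines and one outgoing line at rest.
By non-abelian exponentiation~\cite{webs}, its logarithm through two loops consists of colour dipoles
$\mathbf T_i\cdot\mathbf T_j$ and of tripoles. For three lines, colour conservation removes the tripole
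and makes each dipole linear in $C_I$. The known singlet~\cite{DY} and octet~\cite{CF,WXYZ} results
therefore give $S_I$ in all channels:
\begin{equation}
\label{eq:soft}
\ln S_I=a_s\Big[C_A\Big(2L^2+\frac{\pi^2}{12}\Big)+C_I(L+1)\Big]
+a_s^2\Big[C_A\big(C_Aw_A+T_Fn_lw_f\big)+C_I\big(C_Au_A+T_Fn_lu_f\big)\Big],
\end{equation}
where $C_A=3$, $T_F=1/2$ and
\begin{align}
w_A&=\tfrac{11}{9}L^3+\big(\tfrac{67}{18}-\tfrac{\pi^2}{6}\big)L^2+\big(\tfrac{101}{27}-\tfrac72\zeta_3\big)L
+\tfrac{607}{324}+\tfrac{67\pi^2}{864}-\tfrac{\pi^4}{48}-\tfrac{11}{72}\zeta_3\,,\nn\\
w_f&=-\tfrac49L^3-\tfrac{10}{9}L^2-\tfrac{28}{27}L-\tfrac{41}{81}-\tfrac{5\pi^2}{216}+\tfrac{\zeta_3}{18}\,,\nn\\
u_A&=\tfrac{11}{12}L^2+\big(\tfrac{115}{36}-\tfrac{\pi^2}{12}+\tfrac{\zeta_3}{2}\big)L
+\tfrac{98}{27}+\tfrac{\pi^2}{24}+\tfrac{13\pi^4}{2880}-\tfrac58\zeta_3\,,\nn\\
u_f&=-\tfrac13L^2-\tfrac{11}{9}L-\tfrac{40}{27}\,.
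\end{align}
The only missing ingredient is thus the two-loop constant in $h_I$.

For gluinos, the one-loop constant was calculated in Refs.~\cite{oneloop}, and the velocity-enhanced
NNLO terms in Refs.~\cite{BCFMS,LMP,BPSW}. The closest earlier work concerns top quarks. B\"arnreuther,
Czakon and Fiedler~\cite{BCF} computed the two-loop amplitude for $gg\to t\bar t$ with gauge group
SU($N_c$). They derived the top-quark threshold constants from Eq.~(\ref{eq:fact}), and we follow their
method. The amplitude has since been obtained analytically~\cite{Buccioni}, and the related quarkonium
form factors are given in Refs.~\cite{CM,Abreu}. That the soft function could also serve for gluinos was
pointed out in Ref.~\cite{CF}.

Converting quark results by a change of Casimir invariants is a familiar device at one loop. At two
loops it cannot be taken for granted. Quartic invariants occur there, and in the fundamental
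representation their $N_c$ dependence is indistinguishable from that of products of $C_F$ and $C_A$.
The next section shows exactly which information survives.

\section{Treatment of the two-loop colour factors}
\label{sec:colour}

Let the heavy fermion belong to an irreducible representation $R$, with generators $T^a$ and Casimir
invariant $C_R$. The colour factor of a diagram is a matrix $c^{ab}$ acting on $R$, where $a$ and $b$
label the incoming gluons. The part of the Born amplitude that is symmetric in $a,b$ is proportional to
\begin{equation}
B^{ab}=\{T^a,T^b\}\,.
\end{equation}
We define $\Ch c=[T^e,[T^e,c]]$. This operator equals $C_A$ on a single generator and $C_I$ on the
component of $c^{ab}$ in channel $I$. It commutes with the exchange of $a$ and $b$. Expanding the double
commutator directly, or by means of $[T^e,c^{ab}]=if^{eag}c^{gb}+if^{ebg}c^{ag}$, gives
\begin{equation}
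\label{eq:rules}
T^e\,c\,T^e=\big(C_R-\tfrac12\Ch\big)c\,,\qquad
f^{adk}f^{bgk}c^{dg}=\big(C_A-\tfrac12\Ch\big)c^{ab}\,.
\end{equation}

Our basic statement is the following. \emph{For a diagram with $\ell\le2$ loops and no closed fermion
loop,}
\begin{equation}
\label{eq:lemma}
c^{ab}+c^{ba}=p(C_R,C_A,\Ch)\,B^{ab}\,,
\end{equation}
\emph{where $p$ is a homogeneous polynomial of degree $\ell$ whose coefficients depend neither on $N_c$
nor on $R$.}

To prove it we begin with a standard reduction~\cite{colour}. Write each four-gluon vertex as a sum of
products of two structure constants, and apply $if^{xye}T^e=[T^x,T^y]$ to a vertex next to the heavy
line. Each application removes one structure constant, and every gluon subgraph remains attached to the
line. Hence $c^{ab}$ becomes a sum of products of $2\ell+2$ generators. These are $T^a$, $T^b$ and $\ell$
contracted pairs, which we call chords.

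If the chords do not cross, we remove them from the inside out with Eq.~(\ref{eq:rules}). A chord that
encloses neither, one or both of $T^a,T^b$ gives the factor $C_R$, $C_R-C_A/2$ or $C_R-\Ch/2$,
respectively. After symmetrisation this is of the form (\ref{eq:lemma}).

Two crossing chords appear as $T^cW_1T^dW_2T^cW_3T^d$. Only $T^a$ and $T^b$ are available to fill the
$W_i$, so at least one $W_i$ is empty. Commuting the two generators on either side of it uncrosses the
chords. The commutator leaves a term
\begin{equation}
\pm\, if^{cde}\,T^c\,U\,T^d\,V\,T^e\,,
\end{equation}
with $U$ and $V$ the other two $W_i$. If $U$ or $V$ is empty, the relation
$if^{cde}T^cT^d=-\frac12C_AT^e$ reduces this to a single chord. The only case left is
$Y^{ab}=if^{cde}T^cT^aT^dT^bT^e$. For it we use
\begin{align}
T^aT^dT^b+T^bT^dT^a&=\tfrac12\{T^d,B^{ab}\}-\tfrac12\big(f^{adk}f^{bgk}+f^{bdk}f^{agk}\big)T^g\,,\\
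if^{cde}\,T^cT^gT^e&=T^cT^g[T^c,T^d]=\tfrac12\big(\Ch-C_A\big)T^gT^d\,.
\end{align}
The first identity follows by expanding $[[T^d,T^a],T^b]+[[T^d,T^b],T^a]$, and the second from
Eq.~(\ref{eq:rules}). Together they yield
\begin{equation}
Y^{ab}+Y^{ba}=-\Big[\tfrac12C_A\big(C_R-\tfrac12\Ch\big)
+\tfrac14\big(\Ch-C_A\big)\big(C_A-\tfrac12\Ch\big)\Big]B^{ab}\,,
\end{equation}
which completes the proof.

\subsection{Special cases}

\subsubsection*{Closed fermion loops}

If the heavy line has only one vertex, the diagram is an $s$-channel gluon exchange. By charge
conjugation the sum of such diagrams is proportional to $f^{abc}$ and has no symmetric part. In all other
two-loop diagrams, closed fermion loops have at most four vertices in total.

Consider a loop in representation $r$, with index $T_r$, summed over its two orientations. With two or
three gluons attached it gives $T_r\delta^{xy}$ or $T_rf^{xyz}$. What remains is a one-loop colour factor,
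to which Eq.~(\ref{eq:lemma}) applies. A loop with four vertices is either a self-energy of an external
gluon, or a box joining both incoming gluons to the heavy line. For the box,
\begin{equation}
\tr_r(T^aT^bT^cT^d)+\tr_r(T^dT^cT^bT^a)=2d_r^{abcd}+\tfrac13T_r\big(f^{ade}f^{bce}-f^{abe}f^{cde}\big)\,,
\end{equation}
where $d_r^{abcd}$ is the symmetrised trace. The only new structure is therefore $d_r^{abcd}B^{cd}$. In
channel $I$ it equals $\lambda_{r,I}B^{ab}$, with $\lambda_{r,I}$ the eigenvalue of $d_r^{abcd}$ on
symmetric tensors in that channel.

For symmetric $x^{cd}$ one has
$d_F^{abcd}x^{cd}=\frac13x^{cd}\,\tr(\{T^a,T^b\}T^cT^d+T^aT^cT^bT^d)$. Inserting $x^{cd}=\delta^{cd}$ or
$d^{cde}$ and using the Fierz identity gives
\begin{equation}
\label{eq:lamN}
\lambda_{F,\mathbf 1}=\frac{2N_c^2-3}{12N_c}\,,\qquad \lambda_{F,\mathbf 8}=\frac{N_c^2-6}{12N_c}\,.
\end{equation}
In SU(3), $d_F^{abcd}=(\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc})/24$ and
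$d_A^{abcd}=18\,d_F^{abcd}$. For $I=\mathbf1,\mathbf8_S,\mathbf{27}$ this means
\begin{equation}
\label{eq:lam3}
\lambda_{F,I}=\tfrac5{12},\ \tfrac1{12},\ \tfrac1{12}\,,\qquad
\lambda_{A,I}=\tfrac{15}2,\ \tfrac32,\ \tfrac32\,.
\end{equation}

\subsubsection*{Counterterms and infrared subtraction}

The infrared subtraction~\cite{FNPY} consists of dipoles and tripoles acting on the external legs. In
colour space these are gluon insertions, so Eq.~(\ref{eq:lemma}) covers them. Through two loops the
renormalisation constants contain only quadratic invariants.

Terms proportional to $T_rC_r$ or $T_rT_{r'}$ can arise only from the gluon wave function, the coupling
and the gluon collinear anomalous dimension. They are the same as in an abelian theory, where the Ward
identity makes them cancel. For heavy loops the on-shell wave-function factor cancels against the
renormalisation and decoupling of $\alpha_s$. For light loops the pure poles of the coupling counterterm
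cancel against those of the infrared subtraction.

We write the finite remainder in channel $I$ as $B^{ab}(F^{(0)}+a_sF^{(1)}_I+a_s^2F^{(2)}_I)$, omitting the
overall coupling. We have shown that $F^{(1)}_I$ is linear in $C_R$, $C_A$ and $C_I$, and that
\begin{align}
\label{eq:general}
F^{(2)}_I={}&x_1C_R^2+x_2C_RC_A+x_3C_A^2+(x_4C_R+x_5C_A)\,C_I+\kappa\,C_I(C_I-C_A)\nn\\
&+\sum_{r=l,h}n_r\Big[T_r\big(z^r_1C_R+z^r_2C_A+z^r_3C_I\big)+z^r_4\,\lambda_{r,I}\Big]\,.
\end{align}
Here $l$ and $h$ label massless loops and loops of mass $m$. The coefficients $x_i$, $\kappa$ and $z_i^r$
depend on the spins, on $\beta$ and on the scattering angle $\theta$, but not on the group or the
representations.

\subsubsection*{Majorana fermions}

With a fixed fermion flow~\cite{Denner}, an open Majorana line has the Feynman rules of a Dirac line, and
each closed Majorana loop carries a factor $1/2$. The gluino amplitude is therefore
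Eq.~(\ref{eq:general}) with $C_R=T_h=C_A$ and $n_h=1/2$. The factor for identical particles in the final
state cancels in $h_I$.

\section{Gluino pair production at the LHC}
\label{sec:gluino}

\subsection{Two-loop amplitudes}

For top quarks, $C_R=(N_c^2-1)/(2N_c)$, and the symmetric channels have $C_I=0$ and $C_I=N_c$. We expand
the singlet amplitude as
\begin{equation}
F^{(2)}_{\mathbf1,\rm top}=s_2N_c^2+s_0+s_{-2}N_c^{-2}+\sum_{r=l,h}n_r\big(s^r_1N_c+s^r_{-1}N_c^{-1}\big)\,,
\end{equation}
and the octet amplitude in the same way with coefficients $o_k$. Comparing powers of $N_c$ with
Eqs.~(\ref{eq:general}) and~(\ref{eq:lamN}), we find
\begin{align}
x_1&=4s_{-2}=4o_{-2}\,,& x_2&=-2s_0-4s_{-2}\,,& x_3&=s_2+s_0+s_{-2}\,,\nn\\
&& x_2+x_4&=-2o_0-4o_{-2}\,,& x_3+x_5&=o_2+o_0+o_{-2}\,,
\label{eq:x}
\end{align}
and, for each $r$,
\begin{align}
z_4&=4(s_{-1}-o_{-1})\,,& z_2&=2s_1-\tfrac12z_1-\tfrac13z_4\,,\nn\\
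z_1&=4o_{-1}-8s_{-1}\,,& z_2+z_3&=2o_1-\tfrac12z_1-\tfrac16z_4\,.
\label{eq:z}
\end{align}
Every coefficient is fixed except $\kappa$, whose colour factor vanishes in both top-quark channels.
Inserting the gluino values and Eq.~(\ref{eq:lam3}) gives, for all spins, energies and angles,
\begin{align}
\label{eq:F1}
F^{(2)}_{\mathbf1}&=9(s_2-s_0+s_{-2})+9\big(s^h_1-s^h_{-1}\big)
+n_l\big(3s^l_1-\tfrac{19}3s^l_{-1}+\tfrac{10}3o^l_{-1}\big)\,,\\
\label{eq:F8}
F^{(2)}_{\mathbf8}&=9(o_2-o_0+o_{-2})+9\big(o^h_1+o^h_{-1}-2s^h_{-1}\big)
+n_l\big(3o^l_1-\tfrac{20}3s^l_{-1}+\tfrac{11}3o^l_{-1}\big)\,,\\
\label{eq:F27}
F^{(2)}_{\mathbf{27}}&=\tfrac83F^{(2)}_{\mathbf8}-\tfrac53F^{(2)}_{\mathbf1}+5z^h_4+\tfrac59n_lz^l_4+40\,\kappa\,.
\end{align}
These relations are linear, so they also hold for the spin-summed interference with the Born amplitude.

\subsection{Virtual corrections at threshold}

We use the notation
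\begin{equation}
\xi_I=C_R-\tfrac12C_I\,,\quad \Lb=\ln2\beta\,,\quad
\beta_0=\tfrac{11}3C_A-\tfrac23n_l\,,\quad a_1=\tfrac{31}9C_A-\tfrac{10}9n_l\,.
\end{equation}
Angle brackets denote the spin sum and angular average, normalised so that
$\langle|F^{(0)}|^2\rangle=1$ at $\beta=0$.

The colour-symmetric Born amplitude has the kinematic form of photon fusion. For equal gluon helicities
it is $\sqrt{1-\beta^2}\,(1\pm\beta)/(1-\beta^2\cos^2\theta)$, where the term $\pm\beta$ is the spin
triplet. Opposite helicities add $2\beta^2\sin^2\theta$ to the squared amplitude. Up to $O(\beta^4)$, the
$^1S_0$ wave thus has weight $1-\beta^2/3$, the $P$ waves have weight $7\beta^2/3$, and
$\langle|F^{(0)}|^2\rangle=1+2\beta^2$.

At one loop only the hard and potential regions~\cite{BS} contribute. The hard region is analytic in the
gluino momentum, of modulus $p=m\beta/\sqrt{1-\beta^2}$. It multiplies the $S$ wave by $f_I+O(\beta^2)$,
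where
\begin{equation}
\label{eq:f}
f_I=C_R\Big(\frac{\pi^2}8-\frac52\Big)+C_A\Big(\frac{\pi^2}6+\frac12-\ln^22+i\pi\ln2\Big)
+C_I\Big(\frac12-\frac{\pi^2}{16}+\frac{1-i\pi}2\ln2\Big)\,.
\end{equation}
This follows by linearity from the singlet and octet values for quarks~\cite{Abreu}, which can also be
read off the $1/\beta$ terms in Eqs.~(3.10) and (3.11) of Ref.~\cite{BCF}.

The imaginary part of the potential region is the phase shift from one-gluon exchange. In the
spin-singlet state the contact interactions cancel through relative order $\beta^2$ (see Eqs.~(2.28) and
(2.29) of Ref.~\cite{BPSW}). What is left is Coulomb scattering of strength
$\eta=\alpha_s\xi_I(1+\beta^2)/(2\beta)$. For the $P$ waves only the leading term of $\eta$ is needed. After
minimal subtraction, the phase shift for orbital angular momentum $j=0,1$ is $\eta\,[\ln(2p/m)-j]$.

In $4-2\epsilon$ dimensions the region is $i(-p^2-i0)^{-\epsilon}$ times a real function. Its real part is
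therefore fixed by the logarithm, and equals $\pi\eta/2$. Relative to the Born partial wave, the potential
region contributes to $F^{(1)}_I$ the factor
\begin{equation}
\frac{\pi\xi_I(1+\beta^2)}{2\beta}\Big[\frac\pi2+i\Big(\Lb+\frac{\beta^2}2-j\Big)\Big]\,.
\end{equation}
Squaring with the weights given above, and dropping terms that vanish as $\beta\to0$,
\begin{align}
\label{eq:sq}
\langle|F_I^{(1)}|^2\rangle={}&\frac{\pi^2\xi_I^2}{4\beta^2}\Big(\Lb^2+\frac{\pi^2}4\Big)
+\frac{\pi^2\xi_I}{\beta}\Big(\frac12\re f_I+\frac{\Lb}\pi\im f_I\Big)\nn\\
&+\pi^2\xi_I^2\Big(\Lb^2-\frac{11}{12}\Lb+\frac7{12}+\frac{\pi^2}4\Big)+|f_I|^2\,.
\end{align}

At two loops, the angular averages of Eqs.~(3.10) and (3.11) of Ref.~\cite{BCF} take the common form
\begin{align}
\label{eq:int}
\langle2\re F^{(0)*}F^{(2)}_I\rangle={}&-\frac{\pi^2\xi_I^2}{4\beta^2}\Big(\Lb^2-\frac{\pi^2}{12}\Big)
+\frac{\pi^2\xi_I}\beta\Big(\frac12\re f_I-\frac{\Lb}\pi\im f_I+\frac{a_1-2\beta_0\Lb}8\Big)\nn\\
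&-\pi^2\xi_I^2\Big(\Lb^2-\ln^22+\frac{13}{12}\ln\beta+\frac{1+\ln2}{12}\Big)-\pi^2\xi_IC_A\ln\beta+2\delta_I\,.
\end{align}
The term $(1+\ln2)/12$ is the average of their constant $\Delta_2\cos^2\theta$, and $\delta_I$ is their
$\Delta_0$ divided by eight times the threshold Born matrix element.

The explicit terms in Eq.~(\ref{eq:int}) are quadratic polynomials of the type (\ref{eq:general}). The
equation therefore holds for gluinos in the singlet and octet channels, with $\delta_I$ given by
Eqs.~(\ref{eq:F1}) and~(\ref{eq:F8}) applied to the constants in Table~\ref{tab:in}. For the
$\mathbf{27}$, the explicit terms are required by the velocity-enhanced cross section, which is known for
any representation~\cite{BCFMS,BPSW}. The remainder $\delta_{\mathbf{27}}$ is then a constant and obeys
Eq.~(\ref{eq:F27}). We call the corresponding value of $\kappa$, a real number, $\kappa_0$.

\begin{table}[t]
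\centering\small
\begin{tabular}{c|ccc|cc|cc}
$k$ & $2$ & $0$ & $-2$ & $1$ (light) & $-1$ (light) & $1$ (heavy) & $-1$ (heavy)\\\hline
$s_k$ & $-4.2769706$ & $0.7881171$ & $-0.6725571$ & $0.0056098$ & $-0.0416174$ & $0.2072568$ & $-0.2176594$\\
$o_k$ & $0.7904646$ & $2.6420059$ & $-0.6725571$ & $-0.3601461$ & $-0.2244385$ & $0.0781861$ & $-0.3794008$
\end{tabular}
\caption{Colour coefficients of the top-quark constants $\delta_I$. In terms of the $\Delta_0$ columns of
Table~3 of Ref.~\cite{BCF}, $(s_2,s_0,s_{-2},s_1,s_{-1})=(B,C,D,F,G)/32$ and
$(o_2,o_0,o_{-2},o_1,o_{-1})=(4A,\,4B+16A,\,-D,\,4E,\,-G)/64$.}
\label{tab:in}
\end{table}

We add Eqs.~(\ref{eq:sq}) and~(\ref{eq:int}) and divide by the Born factor $1+2\beta^2$. The Coulomb phases
cancel, and through $O(a_s^2)$
\begin{align}
\label{eq:h}
h_I&=\big(1+2a_s\re f_I+a_s^2K_I\big)\,h^{\rm C}_I(\beta)\,,\\
h^{\rm C}_I&=1+a_s\frac{\pi^2\xi_I}{2\beta}
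+a_s^2\Big[\frac{\pi^4\xi_I^2}{12\beta^2}+\frac{\pi^2\xi_I}{8\beta}\big(a_1-2\beta_0\Lb\big)
-\pi^2\xi_I\big(2\xi_I+C_A\big)\ln\beta\Big]\,,\\
\label{eq:K}
K_I&=2\delta_I+|f_I|^2+\pi^2\xi_I^2\Big(\frac{\pi^2}{12}+\frac12-\ln2+\ln^22\Big)\,.
\end{align}
The factor $h^{\rm C}_I$ contains the known potential terms~\cite{BCFMS,BPSW}. The gluino constants $K_I$
are new, and are listed in Table~\ref{tab:res}. They refer to the exact Born cross section of the channel.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
$I$ & $\mathbf1$ & $\mathbf8_S$ & $\mathbf{27}$\\\hline
$\xi_I$ & $3$ & $3/2$ & $-1$\\
$f_I$ & $1.19454+6.53276\,i$ & $1.88371+3.26638\,i$ & $3.03233-2.17759\,i$\\
$\delta_I$ & $-47.8146-0.46772\,n_l$ & $-21.5099-1.62593\,n_l$ & $25.5659-3.15001\,n_l+40\kappa_0$\\
$K_I$ & $47.052-0.9354\,n_l$ & $-4.158-3.2519\,n_l$ & $76.022-6.3000\,n_l+80\kappa_0$\\\hline
$\Sigma_I$ & $35.000+0.1382\,n_l$ & $-7.515-3.7906\,n_l$ & $102.327-9.5260\,n_l+80\kappa_0$\\
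${\cal C}^{(1)}_I$ & $7.739$ & $10.038$ & $13.870$\\
${\cal C}^{(2)}_I$ & $86.207-1.4377\,n_l$ & $70.169-4.9458\,n_l$ & $216.491-9.9801\,n_l+80\kappa_0$
\end{tabular}
\caption{Threshold coefficients for $gg\to\gl\gl$ with decoupled squarks, in an expansion in $\alpha_s(m)/\pi$.
$\Sigma_I$ is the NNLO constant of the cross section, and ${\cal C}^{(2)}_I$ is the two-loop matching
coefficient in Mellin space. The number $\kappa_0$ is not determined here.}
\label{tab:res}
\end{table}

\subsection{Fixed-order and resummed cross sections}

The NNLO cross section near threshold has the form
\begin{equation}
\sigma_I^{\rm NNLO}-\sigma_I^{\rm NLO}=\sigma_I^{(0)}\,a_s^2
\big[\text{velocity-enhanced terms}+\Sigma_I+o(1)\big]\,,
\end{equation}
where the velocity-enhanced terms are those of Refs.~\cite{BCFMS,BPSW}, written in powers of $1/\beta$ and
$\ln\beta$. To find $\Sigma_I$ we invert Eq.~(\ref{eq:fact}). At large $N$ the Mellin transform of
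$(1-\rho)^{\nu-1}$ is $\Gamma(\nu)N^{-\nu}$. Multiplication by $e^{tL}$ therefore acts on a cross section
proportional to $\beta$ as multiplication by
\begin{equation}
\big(2e^{-\gamma_E}\beta^2\big)^{-t}\,\frac{\Gamma(3/2)}{\Gamma(3/2-t)}\,.
\end{equation}
Expanding in $t$, the $\beta$-independent parts of $L$, $L^2$, $L^3$ and $L^4$ are $-0.079442$, $-0.928491$,
$-0.606512$ and $1.440481$. With these replacements, the one- and two-loop terms of $S_I$ become
\begin{align}
\bar S^{(1)}_I&=-3.103546+0.920558\,C_I\,,\nn\\
\bar S^{(2)}_I&=-4.637650+0.987293\,C_I-0.043687\,C_I^2+n_l\,(1.073620-0.537445\,C_I)\,.
\end{align}
The product of the one-loop Coulomb and soft terms contains only odd powers of $\beta$. Hence
\begin{equation}
\label{eq:Sigma}
\Sigma_I=K_I+2\,\re f_I\;\bar S^{(1)}_I+\bar S^{(2)}_I\,.
\end{equation}

For resummation, let $G_I$ be the known NNLL exponent~\cite{NNLLfast}, written in terms of
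$\ln(Ne^{\gamma_E})$ and normalised to vanish with that logarithm. Through $O(a_s^2)$ it equals
$\ln[S_I(L)/S_I(-\ln2)]$. Equations~(\ref{eq:fact}) and~(\ref{eq:h}) then give
\begin{align}
\label{eq:res}
\tilde\sigma^{\rm res}_I(N)&=\big(1+a_s{\cal C}^{(1)}_I+a_s^2{\cal C}^{(2)}_I\big)\,e^{G_I(N)}
\int_0^1d\rho\,\rho^{N-1}\sigma^{(0)}_Ih^{\rm C}_I\,,\\
1+a_s{\cal C}^{(1)}_I+a_s^2{\cal C}^{(2)}_I&=\big(1+2a_s\re f_I+a_s^2K_I\big)\,S_I(-\ln2)+O(a_s^3)\,.
\end{align}
At one loop ${\cal C}^{(1)}_I=2\pi^2-12+(2-\pi^2/8)\,C_I$. The two-loop coefficients are in
Table~\ref{tab:res}. With them, the expansion of Eq.~(\ref{eq:res}) reproduces every NNLO term that
survives at threshold, an accuracy usually called NNLL$'$. Matching to NLO proceeds as in
Ref.~\cite{Kramer}.

To illustrate the size of the effect we take $\alpha_s(m)=0.08$ and $n_l=6$, which neglects the top-quark
mass. The matching factor in Eq.~(\ref{eq:res}) is then
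\begin{equation}
\mathbf1:\quad 1+0.197+0.050\,,\qquad\qquad \mathbf8_S:\quad 1+0.256+0.026\,.
\end{equation}
In this convention the two-loop terms raise the resummed rates by about 4\% and 2\%. In the
$\mathbf{27}$, a unit change of $\kappa_0$ shifts the matching factor by $0.05$, so $\kappa_0$ cannot be
assumed to be negligible.

\subsection{Checks}

Equation~(\ref{eq:x}) requires $s_{-2}=o_{-2}$, and Table~\ref{tab:in} satisfies this relation.

Equation~(\ref{eq:z}) separates the box and vacuum-polarisation terms using gluon-fusion data alone. It gives
\begin{equation}
z_4^l=0.73128\,,\qquad z_4^h=0.64697\,,\qquad z_1^l=-0.56482\,,\qquad z_1^h=0.22367\,.
\end{equation}
These are the real parts of the light-by-light and vacuum-polarisation coefficients that were computed
independently for $^1S_0\to\gamma\gamma$~\cite{CM,Abreu}. This tests the eigenvalues (\ref{eq:lamN}) and the
absence of a $T_rC_r$ term for light quarks.

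Finally, we apply Eqs.~(\ref{eq:f}), (\ref{eq:K}) and~(\ref{eq:Sigma}) to top quarks, for which
$\delta_{\mathbf1}=-37.23013+0.002957\,n_l$ and $\delta_{\mathbf8}=9.78955-1.155251\,n_l$. Normalising to the
threshold Born matrix element with exact phase space adds $\pi^4\xi_I^2/6$ to $\Sigma_I$. In an expansion in
$\alpha_s/4\pi$ we obtain
\begin{equation}
16\Big(\Sigma_I+\frac{\pi^4\xi_I^2}6\Big)=
\begin{cases}37.146+17.2725\,n_l\,,& I=\mathbf1\,,\\ 674.517-45.5875\,n_l\,,& I=\mathbf8_S\,.\end{cases}
\end{equation}
Both agree with the constants of Ref.~\cite{BCF} (see also Ref.~\cite{PS}). This tests the one-loop square,
the soft function and the Mellin inversion together.

\section{Summary and future prospects}
\label{sec:summary}

We have derived the colour dependence of the symmetric part of the two-loop amplitude for producing a heavy
fermion pair in gluon fusion. For gluinos with decoupled squarks, it gives the singlet and symmetric-octet
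amplitudes at all energies and angles in terms of the top-quark amplitude. In these two channels the NNLO
threshold expansion is now complete through the constant term, and the resummed cross section is raised from
NNLL to NNLL$'$ accuracy. The same relations turn the quarkonium form factors of Ref.~\cite{Abreu} into the
two-loop coefficients for gluino bound states in these channels.

Three pieces are still needed for the NNLO constant of the total gluino cross section. The first is
$\kappa_0$. It is independent of $n_l$ and $m$ and involves no closed fermion loop. By
Eq.~(\ref{eq:general}), the top-quark amplitude cannot supply it for any $N_c$, but one threshold calculation
in a channel with $C_I\neq0,C_A$ would do so. The second is the antisymmetric octet. Its Born amplitude is
$P$-wave suppressed, but it enters the constant through Coulomb enhancement and a one-loop $S$-wave
amplitude~\cite{BCF,BKL}. The third is quark--antiquark annihilation.

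All numbers in this paper follow by arithmetic from published constants. We have not convolved them with
parton distributions, and we quote no hadronic cross sections. The coefficients in Table~\ref{tab:res} can be
added to existing resummation codes once the conventions for $\ln N$, the Coulomb factor and the number of
light flavours are aligned.

\end{document}
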